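\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{para}[1]%
{\par\medskip\refstepcounter{lemma}\noindent\textbf{\thelemma\ #1}\ }%
{\par\medskip}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ov}{\overline}
\newcommand{\coh}[1]{\boldsymbol{\mathsf{#1}}}
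\newcommand{\brac}[1]{\langle\,#1\,\rangle}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Prin}{Prin}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{center}
{\LARGE Rational curves in spherical spaces and the\\[4pt]
characteristic numbers of quadric bundles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5em

\begin{abstract}
Let $X$ be a spherical homogeneous space, not necessarily compact. An explicit
recursion is given for the number of rational curves in $X$ with prescribed
behaviour at infinity, subject to incidence and tangency conditions. When $X$
is a space of smooth quadrics, the recursion yields all characteristic numbers
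of quadric bundles over the line in $\P^n$. In particular it determines all
characteristic numbers of del Pezzo surfaces of degree $3$ to $7$, and of
intersections of two quadrics in every dimension.
\end{abstract}

\section*{Introduction}

Consider a $d$-dimensional family of subvarieties of $\P^n$. Its
\emph{characteristic numbers} count the members that touch $d$ general linear
spaces of given dimensions. By the contact theorem of
Fulton--Kleiman--MacPherson~\cite{FKM}, they determine how many members touch
$d$ arbitrary varieties in general position.

For rational curves these numbers are given by quantum cohomology
(Pandharipande~\cite{Pand}, Graber--Kock--Pandharipande~\cite{GKP}). In a
compact homogeneous variety, tangency to a very ample hypersurface of class
$\coh z$ is expressed at a mark by
\begin{equation}\label{naive}
\ev^*\coh z\cdot(\ev^*\coh z+\ov\psi),
\end{equation}
where $\ov\psi$ is the modified psi class. Kock~\cite{Kock} showed that the
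resulting numbers are the structure constants of an associative product, the
tangency quantum product.

Much less is known for varieties of higher dimension; see
Kretschmer~\cite{Kretschmer} for a recent account. Quadrics were treated by
Schubert. Coskun~\cite{Coskun1,Coskun2} found incidence numbers for scrolls
and del Pezzo surfaces. For cubic and quartic hypersurfaces the numbers
involving only points and lines are known
(Belotti--Danelon--Fevola--Kretschmer~\cite{BDFK}, and \cite{Kretschmer}).

\bigskip

This paper extends the theory of characteristic numbers of rational curves from
compact homogeneous varieties to all \emph{spherical} homogeneous spaces
(Theorems~\ref{enum} and~\ref{rec}). This class contains flag varieties, tori,
reductive groups and symmetric spaces. A rational curve in the space of smooth
quadrics of a given dimension sweeps out a quadric bundle, and we obtain
\emph{all characteristic numbers of quadric bundles over $\P^1$, in every
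dimension and degree, with respect to linear spaces of every dimension}
(Theorem~\ref{quad} and Corollary~\ref{final}; the hypotheses are in
\ref{bundles} and \ref{cases}). Del Pezzo surfaces of degree $3$ to $7$ and
intersections of two quadrics are special cases.

The ordinary Gromov--Witten invariants of a compactification of $X$ also count
curves in the boundary. Section~1 avoids these by using logarithmic stable
maps, which are unobstructed for spherical targets. Two difficulties remain.

The first is that formula~(\ref{naive}) fails for the hypersurfaces that matter
for quadric bundles. Among complete conics, for instance, the divisor of conics
through a point is everywhere tangent to the divisor of double lines. Every
curve in the boundary that meets it is therefore tangent to it. In Section~2
the tangency class is constructed instead from the contact form on the
universal conormal variety. It carries a correction at each singular fibre,
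with a factor $\frac12$ in the case of hyperplanes.

The second is that the torus-invariant curves in a spherical variety move in
families, so the usual localisation formula is not explicit. In Section~3 the
integrals over these families are eliminated by a regularity property of
Givental's $J$-function. What remains is a finite recursion whose only inputs
are fixed points, weights, invariant curves and surfaces, and tautological
integrals on $\ov M_{0,n}$.

Several ingredients come from earlier work. Counting varieties as rational
curves in a parameter space is the method of Graber~\cite{Graber} for
hyperelliptic plane curves. Unobstructedness was used by
Chen--Zhu~\cite{ChenZhu} for wonderful compactifications, and incidence
problems in tori were solved by Nishinou--Siebert~\cite{NS}. The passage from
logarithmic maps to root stacks is a theorem of
Battistella--Nabijou--Ranganathan~\cite{BNR}, who also deduce that genus zero
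logarithmic invariants are determined by the absolute invariants of all strata.
The recursion has the form introduced by Givental~\cite{Givental} and used for
toric stacks in~\cite{CCIT}. The regularity property is an orbifold variant of
the basic property of Iritani's shift operators~\cite{Iritani}.

The base curve is always rational here. Bundles without singular fibres can
form several families with the same numerical type, and the method does not
separate these; so Veronese surfaces and del Pezzo surfaces of degree $8$ are
not covered. The formulae are checked on small examples, but no large numbers
have been evaluated.

\section{Rational curves in spherical spaces}

\begin{para}{Set-up.}\label{setup}
We work over $\C$, with rational coefficients for Chow groups and cohomology.
Let $G$ be a connected reductive group with Lie algebra $\g$. Let $X$ be a
homogeneous space of $G$ that is spherical, which means that a Borel subgroup
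has a dense orbit.

A \emph{model} of $X$ is a smooth projective toroidal equivariant
compactification $\ov X$. Models exist and have the following properties
(see Brion~\cite{BrionLog}). The boundary $D=\sum D_i$ has simple normal
crossings, its strata are the $G$-orbits, and the bundle
$T^{\log}=T_{\ov X}(-\log D)$ is generated by $\g$. In particular
$\Omega^{\log}=\Omega^1_{\ov X}(\log D)$ is a subbundle of $\ov X\times\g^*$.

Blowing up an orbit closure gives another model. A sequence of such blow-ups is
called a \emph{refinement}. Let $W$ be a subvariety of $X$, or of $X\times F$
with $F$ smooth and projective. A model is \emph{adapted} to $W$ if the closure
of $W$ meets each orbit $O$ (respectively each $O\times F$) properly. By
De~Concini--Procesi~\cite[4.7]{DP}, every model has an adapted refinement.
Further refinements remain adapted.
\end{para}

\begin{para}{Types.}
A \emph{rational curve in $X$} is a non-constant map $f:\P^1\to\ov X$ whose
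image meets $X$, together with a labelling $t_1,\dots,t_m$ of the points of
$f^{-1}(D)$. Its \emph{type} is $\Lambda=(\beta;\gamma_1,\dots,\gamma_m)$. Here
$\beta$ is the class of $f$, and $\gamma_j$ is the vector of contact orders at
$t_j$ with the divisors $D_i$. Let $M_\Lambda$ be the stack of curves of type
$\Lambda$. The type on a model and the type on a refinement determine each
other, so $M_\Lambda$ is unchanged by refinement.

Let $\ov M_\Lambda$ be the proper Deligne--Mumford stack of logarithmic stable
maps of type $\Lambda$ (Gross--Siebert~\cite{GS}, Abramovich--Chen~\cite{AC}).
Relative to the stack of logarithmic curves, obstructions lie in
$H^1(C,f^*T^{\log})$. This group vanishes, since $C$ has genus zero and
$T^{\log}$ is globally generated. Hence $\ov M_\Lambda$ is logarithmically
smooth, $M_\Lambda$ is a smooth dense open substack, and the virtual class is
the fundamental class. The dimension is
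$$
d_\Lambda=\dim X-3+m+c_1(T^{\log})\cdot\beta .
$$
\end{para}

\begin{para}{Conditions.}
Let $\pi:\CC\to\ov M_\Lambda$ be the universal curve and $f:\CC\to\ov X$ the
universal map. Write $\omega$ for the line bundle $\omega_\pi(\sum t_j)$ and
for its first Chern class. For classes $\coh x,\coh y,\coh w$ on $\ov X$, put
\begin{equation}\label{A}
A(\coh x,\coh y,\coh w)=\pi_*\big(f^*\coh x+f^*\coh y\cdot\omega\big)
+\sum_{j=1}^m\ev_j^*\coh w .
\end{equation}
All our conditions will have this form.

A class $a\in A^e(\ov M_\Lambda)$ is a \emph{moving condition} if there are an
irreducible variety $P$ and a closed subset $B\subset\ov M_\Lambda\times P$
with two properties.
\begin{itemize}
\item[(i)] The fibre of $B$ over each point of $\ov M_\Lambda$ has codimension
at least $e$ in $P$.
\item[(ii)] For general $g\in P$, the class $a$ lifts to a bivariant class
$a_g$ supported on the fibre $B_g\subset\ov M_\Lambda$.
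\end{itemize}
\end{para}

\begin{lemma}\label{moving}\textsc{Moving lemma.}
Let $a_1,\dots,a_l$ be moving conditions of total codimension $d_\Lambda$, and
let $U\subset M_\Lambda$ be open and dense. For general $g_1,\dots,g_l$, the
supports $B_{i,g_i}$ meet in a finite subset of $U$. The integral
$\int_{\ov M_\Lambda}a_1\cdots a_l$ equals the intersection number in $U$ of
the cycles $a_{i,g_i}\cap[U]$.
\end{lemma}

\begin{proof}
Consider the set of $(f,g_1,\dots,g_l)$ with $f\in B_{i,g_i}$ for all $i$. By
(i) its dimension is at most $\dim\prod P_i$, and the part over the complement
of $U$ has strictly smaller dimension. This gives the first assertion. The
product of the $a_{i,g_i}$ is supported on the intersection of the supports, so
it can be computed in $U$.
\end{proof}

\begin{theorem}\label{enum}
Let $W_1,\dots,W_a\subset X$ be subvarieties of codimension at least two, and
let $\coh z_1,\dots,\coh z_b$ be very ample classes on a model $\ov X_0$.
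Suppose $\sum(\codim W_i-1)+b=d_\Lambda$. If $b>0$, suppose that immersions
into $\ov X_0$ are dense in $M_\Lambda$. On any refinement adapted to the
$W_i$, the integral
$$
\int_{\ov M_\Lambda}\ \prod_{i=1}^a A([\ov W_i],0,0)\
\prod_{i=1}^b A(\coh z_i^2,\coh z_i,-\coh z_i)
$$
is the number of curves of type $\Lambda$ that meet general translates of the
$W_i$ and touch general members of the systems $|\coh z_i|$ at marked points.
Each marked curve counts once, divided by the order of its automorphism group.
\end{theorem}

\begin{proof}
For $W=W_i$ take $P=G$, and let $B_g$ be the set of maps meeting $g\ov W$.
Since $\ov W$ meets the orbits properly, the $g$ for which $g\ov W$ contains a
given point have codimension at least $\codim W$. Letting the point move on a
curve gives (i). The class $\pi_*f^![g\ov W]$ gives (ii).

For $\coh z=\coh z_i$ take $P=|\coh z|$. The first jet of an equation of
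$Z\in P$ is a section of an extension of $f^*\OO(Z)$ by
$\omega_\pi\otimes f^*\OO(Z)$. The top Chern class of this bundle pushes down
to $A(\coh z^2,\coh z,-\coh z)$, with support on the image of the zero locus.
For a fixed stable map, a general $Z$ avoids the images of the nodes and of the
contracted components, and is transverse to the other components. So this is a
moving condition too.

Apply Lemma~\ref{moving}, with $U$ consisting of immersions if $b>0$. By the
same dimension count, no mark of a solution lies at a point $t_j$ or maps to a
singular point of $gW_i$. Away from these loci the incidence variety of marked
curves and parameters is smooth. Indeed $G$ is transitive on $X$, and
$|\coh z_i|$ generates the first jets along an immersed curve. By generic
smoothness the solutions are reduced.
\end{proof}

\section{Tangency conditions for quadric bundles}

\begin{para}{Quadric bundles.}\label{bundles}
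Let $\P^n=\P(V)$ and $2\le k\le n+1$. In this section $X$ is the space of
smooth quadrics $Q\subset\P(E)$, where $E$ runs over the $k$-dimensional
subspaces of $V$. It is spherical under $G=GL(V)$, and the bundle of complete
quadrics over the Grassmannian is a model. The rational Picard group of this
model is spanned by the Pl\"ucker class and the boundary divisors
$D_1,\dots,D_{k-1}$. The general point of $D_i$ lies over a quadric of
rank~$i$.

A \emph{quadric bundle of type $(e,\delta)$} consists of a subbundle
$\EE\subset V\otimes\OO_{\P^1}$ of rank $k$ and degree $-e$, and a form
$q:\Sym^2\EE\to L$, up to scalar, with values in a line bundle. We require that
the discriminant of $q$ has $\delta>0$ zeros, all simple. The zero locus
$S\subset\P(\EE)$ is then smooth of dimension $k-1$, and it has a map
$\iota:S\to\P^n$.

With their singular fibres labelled, these bundles are the curves of Pl\"ucker
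degree $e$ that miss $D_1,\dots,D_{k-2}$ and meet $D_{k-1}$ transversally in
$\delta$ points. So they are exactly the rational curves in $X$ of one type
$\Lambda=\Lambda(e,\delta)$.
\end{para}

\begin{lemma}\label{irr}
The family of quadric bundles of type $(e,\delta)$ is irreducible or empty.
\end{lemma}

\begin{proof}
The family is open in a space of maps to the projective bundle of quadrics over
the Grassmannian. So every component has dimension at least
$$
\chi(\EE^*\otimes V)-\chi(\End\EE)+\chi(\Sym^2\EE^*\otimes L)-4 .
$$
The bundles with a given splitting type of $\EE$ form an irreducible family,
whose dimension is the same expression with $h^0$ in place of $\chi$. Since
$\EE^*$ is globally generated, it suffices to show that
$h^1(\Sym^2\EE^*\otimes L)<h^1(\End\EE)$ when $\EE$ is not balanced.

Let $a_1\le\dots\le a_k$ be the degrees of the summands of $\EE^*$, each
increased by $\frac12\deg L$. The entry $q_{ij}$ has degree $a_i+a_j$, and
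$\delta=2\sum a_i$. As $\det q\neq0$, we have $a_j+a_{k+1-j}\ge0$ for all $j$.
Therefore
$$
h^1(\Sym^2\EE^*\otimes L)=\sum_{i\le j}(-a_i-a_j-1)_+
\le\sum_{i\le j}(a_{k+1-j}-a_i-1)_+
\le\sum_{i,l}(a_l-a_i-1)_+ ,
$$
and the last sum is $h^1(\End\EE)$. Suppose that equality holds and that
$a_k-a_1\ge2$. The term $i=j=1$ gives $a_k=-a_1\ge1$. For $k=2$ this
contradicts $\delta>0$.

For $k\ge3$, the term $(i,l)=(2,k)$ does not occur in the middle sum, so
$a_2\ge a_k-1$. The term $(i,j)=(1,2)$ of the first sum then vanishes. So does
the corresponding term of the middle sum, which gives
$a_{k-1}\le1-a_k\le0$. Hence $\delta=2(a_2+\dots+a_{k-1})\le0$, a
contradiction.
\end{proof}

\begin{para}{Conormal varieties.}\label{cases}
Let $\F$ be the variety of pairs $(p,H)$ consisting of a point of $\P^n$ and a
hyperplane through it. It has dimension $2n-1$, hyperplane classes $h$ and
$\check h$, and a contact form $\pair{H,dp}$ with values in $\OO(1,1)$. A
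subvariety on whose smooth locus the contact form vanishes is called
\emph{isotropic}. It has dimension at most $n-1$, and its subvarieties are
isotropic as well.

The conormal variety $N(Y)\subset\F$ of a subvariety $Y\subset\P^n$ is
isotropic of dimension $n-1$. As in \cite{FKM}, we say that $Y$ \emph{touches}
a linear space $\Pi$ if $N(Y)$ meets $N(\Pi)$. When $\codim\Pi=\dim Y+1$, this
is the condition of meeting $\Pi$.

We attach a variety $Y$ to a general quadric bundle in each of two cases.
\begin{itemize}
\item[(a)] We have $k\le n$, and for the general bundle the map $\iota$ is
birational onto its image and unramified in codimension one. Put
$Y=\iota(S)$. This case includes all embedded bundles.
\item[(b)] We have $k=n+1\ge3$ and $L=\OO(1)$, so the bundle is a pencil of
quadric hypersurfaces. Let $Y$ be its base locus.
\end{itemize}
\end{para}

\begin{para}{The universal conormal variety.}
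Let $\NN\subset\ov X\times\F$ be the closure of the family of conormal
varieties $N(Q)$, $Q\in X$, and let $\rho:\NN\to\ov X$ be the projection. We
take for $\ov X$ a refinement of the model above that is adapted to this
family. As $\NN$ is $G$-invariant, every fibre $\NN_x$ then has dimension
$n-1$.

Each fibre is isotropic. To see this, take an arc in $\NN$ through a general
point of a component of $\NN_x$, with generic point over $X$. The limit of the
varieties $N(Q)$ along the arc has pure dimension $n-1$, so it contains that
component. A limit of conormal varieties is a union of conormal varieties
(Kleiman~\cite{Kleiman}).

For a linear space $\Pi$ of codimension $c$, define
$$
\coh y_c=\rho_*\big([N(\Pi)]\cap[\NN]\big)\in A^1(\ov X),\qquad
\coh x_c=\rho_*\big((h+\check h)\,[N(\Pi)]\cap[\NN]\big)\in A^2(\ov X).
$$
These are classical conditions on a single quadric. For $c<k$, the class
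$\coh y_c$ is that of touching $\Pi$, and $\coh x_c$ is a sum of flag
conditions. For $c=k$ we have $\coh y_k=0$, and $\coh x_k$ is the class of
meeting $\Pi$.

For $(p,H)\in N(Q)$, the functional $a\mapsto\pair{H,ap}$ on $\g$ vanishes on
the Lie algebra of the stabiliser of $Q$. So it is a covector on $X$. Since
$\Omega^{\log}$ is closed in $\ov X\times\g^*$, this defines a map
$\OO(-1,-1)\to\rho^*\Omega^{\log}$ on all of $\NN$. Composing with the
logarithmic differential $f^*\Omega^{\log}\to\omega$ gives a section
$$
\theta\in H^0\big(\CC\times_{\ov X}\NN,\ \omega\otimes\OO(1,1)\big).
$$
Let $\Theta_f\subset C\times\F$ be its zero locus over a logarithmic stable map
$f:C\to\ov X$.
\end{para}

\begin{lemma}\label{isotropy}\textsc{Isotropy lemma.}
For every $f\in\ov M_\Lambda$, the image of $\Theta_f$ in $\F$ has dimension at
most $n-1$.
\end{lemma}

\begin{proof}
A component of $\Theta_f$ over a single point of $C$ lies in a fibre of $\NN$.
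So it suffices to work over a small disc $\Delta$ around a general point of a
component of $C$. We may assume that $\Delta$ maps into one orbit, and that
$\omega$ is generated by $dt$ on $\Delta$.

Lift $df(\partial_t)\in f^*T^{\log}$ to a holomorphic function $a(t)\in\g$, and
solve $\dot g=ag$ with $g(0)=1$. The image of $df(\partial_t)$ in the tangent
space of the orbit is the ordinary derivative of $f$. Hence $f(t)=g(t)f(0)$.
Thus $(t,u)\mapsto(t,g(t)u)$ identifies $\Delta\times\NN_{f(0)}$ with
$\Delta\times_{\ov X}\NN$.

Under $(t,u)\mapsto g(t)u=(p,H)$, the contact form pulls back to the sum of
$\pair{H,a(t)p}\,dt=\theta$ and the contact form of $\NN_{f(0)}$. The second
term vanishes on every subvariety. So the contact form vanishes on the smooth
locus of $\Theta_f$, and the image of $\Theta_f$ is isotropic.
\end{proof}

\begin{lemma}\label{zeros}
Let $f$ be a general quadric bundle as in \ref{cases}. Suppose the fibre at
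$t_j$ is the cone $Q_j$, with vertex $v_j$. The fibre of
$\P^1\times_{\ov X}\NN$ over $t_j$ is the cycle $N(Q_j)+2N(v_j)$, and
$$
\operatorname{div}\theta=K_f+\sum_{j=1}^\delta\big(N(Q_j)+N(v_j)\big),
$$
where $K_f$ is reduced and maps birationally onto $N(Y)$. For $k=2$ the terms
$N(Q_j)$ are to be omitted.
\end{lemma}

\begin{proof}
At a smooth point $p$ of a fibre of $S\to\P^1$, the covector $\iota^*H$ kills
the tangent space of the fibre. So it is a multiple of $dt$. Evaluating it on
the local section $g(t)p$ of the previous proof shows that
$\theta=\iota^*H$.

Consider first the part over the smooth fibres. In case (a), $\theta$ is a
linear form in $H$. It is non-zero wherever $\iota$ is unramified, and it
vanishes exactly when $H$ is tangent to $\iota(S)$. This gives $K_f$. In case
(b) write $q=q_0+tq_1$. The point $p$ and the value $t$ determine $H$, and
$\theta$ is a unit times $q_1(p)\,dt$. Its divisor on $S$ is $Y\times\P^1$,
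which is reduced and maps isomorphically onto $N(Y)$.

Now let $t$ be a coordinate centred at $t_j$, so that $dt/t$ generates
$\omega$. Away from $v_j$ the map $S\to\P^1$ is smooth. Hence the only possible
components of the fibre are those of $N(Q_j)$ and $N(v_j)$. Along $N(Q_j)$ the
function $t$ is a uniformiser. As $\iota$ is unramified at the general point of
each component of $Q_j$, the form $\theta$ is a unit times $dt=t\cdot dt/t$. So
it vanishes to order one.

Near $v_j$ choose coordinates $u=(u_1,\dots,u_{k-1})$ on $S$ with $t=u\cdot u$.
The tangent space of $S$ at $v_j$ is that of the linear space $\P(\EE_{t_j})$,
so $\iota$ is a local embedding. Write $\iota^*H=\xi\cdot du$. Near a general
point of $N(v_j)$ we may scale $H$ so that $\xi\cdot\xi=1$. The conormal
condition then reads $u=\sigma\xi$, and $\sigma$ is a uniformiser along
$N(v_j)$. We find $t=\sigma^2$ and $dt=2\sigma\,\xi\cdot du$, so
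$$
\theta=\frac{dt}{2\sigma}=\frac\sigma2\cdot\frac{dt}{t}.
$$
Thus $t$ vanishes to order two along $N(v_j)$, and $\theta$ to order one.
\end{proof}

\begin{theorem}\label{quad}
Put $\varepsilon_1=\frac12$ and $\varepsilon_c=1$ for $c\ge2$, and let
$$
A_c=A(\coh x_c,\ \coh y_c,\ -\varepsilon_c\,\coh y_c).
$$
Let $\Lambda=\Lambda(e,\delta)$ be as in case (a) or (b) of \ref{cases}, and
put $d=d_\Lambda$. The number of quadric bundles of type $(e,\delta)$ for which
$Y$ touches $d$ general linear spaces, of codimensions $c_1,\dots,c_d$, is
$$
\frac1{\delta!}\int_{\ov M_\Lambda}A_{c_1}\cdots A_{c_d}.
$$
\end{theorem}

\begin{proof}
We first show that $A_c$ is a moving condition, with $P=G$. Let $B_g$ be the
set of $f$ for which $gN(\Pi)$ meets the image of $\Theta_f$ or one of the
fibres $\NN_{f(t_j)}$. By Lemma~\ref{isotropy} these sets have dimension at
most $n-1$. Since $2(n-1)<\dim\F$, a general translate of $N(\Pi)$ misses them.
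This is property (i).

On $\CC\times\F$, multiply the refined pull-backs of $[\NN]$ and $[gN(\Pi)]$
with the first Chern class $\omega+h+\check h$, localised by $\theta$. Pushing
down gives the class $A(\coh x_c,\coh y_c,0)$, with support in $B_g$. The
classes $\ev_j^*\coh y_c$ are localised on $B_g$ in the same way. This is
property (ii).

Next we compute the cycle $A_{c,g}\cap[U]$. Choose $U$ so that
Lemma~\ref{zeros} holds on it and the $K_f$ form a flat family $K\to U$. The
cycle is the push-down of the intersection of $gN(\Pi)$ with
\begin{equation}\label{cycle}
K+\sum_j\Big(N(Q_j)+N(v_j)-\varepsilon_c\big(N(Q_j)+2N(v_j)\big)\Big).
\end{equation}
For $c\ge2$ only $N(v_j)$ remains in the sum. If it meets $gN(\Pi)$, it does so
in a $\P^{c-1}$, so its push-down is zero. For $c=1$ only $N(Q_j)$ remains. A
hyperplane touching a cone touches it along a line, so this push-down is zero
as well. In both cases only $K$ contributes to (\ref{cycle}).

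By Lemma~\ref{moving}, the integral is the intersection number of the $d$-fold
fibre power of $K\to U$ with $\prod g_iN(\Pi_i)\subset\F^d$. By Kleiman's
transversality theorem this intersection is reduced. So the integral counts
labelled bundles together with a point $(p_i,H_i)\in N(Y)\cap g_iN(\Pi_i)$ for
each $i$.

These points are unique. For fixed $Y$, suppose the spaces $\Pi$ touching $Y$
form a hypersurface in their Grassmannian. At a general point $\Pi$ of it, the
conormal line is spanned by the functional $a\mapsto\pair{H,ap}$, for any
contact $(p,H)$; compare \cite[Ch.~4]{GKZ}. This line determines $(p,H)$. So
the spaces with more than one contact have codimension at least two, and the
dimension count of Lemma~\ref{moving} excludes them.

Finally, a general bundle has no automorphisms, because $f$ is birational onto
its image. It has $\delta!$ labellings.
\end{proof}

\begin{example}
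We test the formula for $A_c$ in case (b). Take a general net of quadrics in
$\P^n$, and the one-parameter family of pencils in it that contain a fixed
general member. The total space is the blown-up plane, with line class $\ell$
and $\ell\cdot\omega_\pi=-1$. Put $j=n+1-c$. The quadrics touching $\Pi$ form a
plane curve of degree $j$, so $\coh y_c=j\ell$. On this curve $h$ has degree
$\binom j2$. The class $\check h$ has degree $\binom{j+1}2$ if $c\ge2$, and
degree $0$ if $c=1$. Hence
$$
\deg A_c=j^2-j\quad(c\ge2),\qquad
\deg A_1=\tbinom n2-n+\tfrac12n(n+1)=n^2-n .
$$
In both cases the answer is the class $j(j-1)$ of the plane curve, as it must
be.
\end{example}

\section{The recursion}

We return to an arbitrary spherical space $X$, and compute all integrals of
products of the classes (\ref{A}).

\begin{para}{Root stacks (cf.~\cite{BNR}).}\label{roots}
Let $\XX$ be the stack obtained from $\ov X$ by taking an $r_i$-th root of each
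$D_i$. Its twisted sectors are indexed by vectors $\nu\in\prod\Z/r_i$. The
sector $\nu$ lies over $\bigcap_{\nu_i\ne0}D_i$, and the $i$-th root bundle has
age $\nu_i/r_i$ modulo $1$ on it. Let $1_\nu$ be its unit class.

We use the following result of Battistella, Nabijou and Ranganathan
\cite[Theorems X and Z]{BNR}. Given $\Lambda$, there is a refinement, defined by
an explicit combinatorial condition called $\Lambda$-sensitivity, with the
following property. For pairwise coprime and sufficiently large $r_i$, the
virtual class of $\ov M_\Lambda$ has the same push-forward to
$\ov M_{0,m}(\ov X,\beta)$ as that of the stack of twisted stable maps to $\XX$
with marks in the sectors $\gamma_1,\dots,\gamma_m$. The property persists
under further refinement.

Fix such a model and such $r_i$. Brackets denote genus zero invariants of $\XX$
as in \cite{AGV}, with psi classes taken on the coarse curve. From now on
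$\coh x,\coh y,\coh w$ are linear combinations of classes with formal variables
as coefficients. Since $A$ is linear in them, the integrals we want are the
coefficients of $\int\exp A(\coh x,\coh y,\coh w)$.
\end{para}

The next identity is of the kind studied by Kabanov--Kimura~\cite{KK}.

\begin{lemma}\label{change}\textsc{Change of variables.}
With $\coh u=e^{-\coh y}\coh x$ and $\coh v=1-e^{-\coh y}$,
$$
\int_{\ov M_\Lambda}\exp A(\coh x,\coh y,\coh w)=\sum_{l\ge0}\frac1{l!}
\brac{e^{\coh w}1_{\gamma_1},\dots,e^{\coh w}1_{\gamma_m},
(\coh u+\coh v\psi)^{\otimes l}}_\beta .
$$
\end{lemma}

\begin{proof}
All the classes are pulled back from the spaces $\ov M_{0,m+l}(\ov X,\beta)$.
Adding an untwisted mark replaces the virtual class by its flat pull-back. So
we may compute on these spaces.

Let $\kappa=\pi_*(f^*\coh x+f^*\coh y\cdot\omega)$, where $\omega$ now has
poles at all $m+l$ marks. View the universal curve as the space with one more
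mark, numbered $0$. Let $D_{0i}$ be the image of the $i$-th section. Then
$$
\omega=\psi_0,\qquad \pi^*\kappa=\kappa-\ev_0^*\coh y,\qquad
\pi^*\psi_i=\psi_i-D_{0i},\qquad \psi_0D_{0i}=0 .
$$
Put $\coh u_s=(1-s)e^{-\coh y}\coh x$ and $\coh v_s=e^{-s\coh y}-e^{-\coh y}$.
Let $\Phi(s)$ be the right-hand side of the lemma with $\coh u_s,\coh v_s$ in
place of $\coh u,\coh v$, and with an extra factor $e^{s\kappa}$ in each
integrand.

By the four relations, differentiating the factor $e^{s\kappa}$ amounts to one
more insertion of $e^{-s\coh y}(\coh x+\coh y\psi)-\coh x\coh v_s$. This equals
$-\frac{d}{ds}(\coh u_s+\coh v_s\psi)$, so $\Phi$ is constant. Now $\Phi(0)$ is
the right-hand side, and $\Phi(1)$ is the left-hand side by \ref{roots}.
\end{proof}

\begin{remark}
For compact $X$, the left-hand side is the class $\beta$ part of the tangency
quantum potential of \cite{Kock}. The substitution $\coh u=e^{-\coh y}\coh x$
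turns the Poincar\'e pairing into $\int e^{-2\coh y}\coh x\,\coh x'$, which is
the deformed metric of that paper.
\end{remark}

\begin{para}{The $J$-function.}
Let $T$ be a maximal torus of $G$, replaced by a finite cover that acts on the
root bundles. It has finitely many fixed points in $\ov X$, because it has
finitely many in each orbit. Choose equivariant lifts of all classes. Write
$L(x)$ for the weight of a line bundle $L$ at a fixed point $x$. We linearise
$\OO(D_i)$ naturally, so that $D_i(x)=0$ for $x\notin D_i$.

The \emph{weights of $\XX$ at $x$} are of two kinds. There are the tangent
weights $\alpha$ of the orbit $Gx$, for which we put $\age_\nu\alpha=0$. There
are also the weights $\alpha=D_i(x)/r_i$ with $x\in D_i$, for which
$\age_\nu\alpha\in[0,1)$ is the fractional part of $\nu_i/r_i$.

Introduce variables $s_1,\dots,s_m$, and set
$$
\tau(\psi)=\sum_{j=1}^m s_j\,e^{\coh w}1_{\gamma_j}+\coh u+\coh v\psi .
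$$
Let $\tau_{x,\nu}$ be its restriction to the point $x$ of the sector $\nu$. The
corresponding restriction of Givental's $J$-function is
$$
J_{x,\nu}(z)=z\,\delta_{\nu,0}+\tau_{x,\nu}(-z)+
\sum_{\beta,l}\frac{Q^\beta}{l!}\,|\nu|\,(\ev_0)_*
\Big(\frac{\prod_{i=1}^l\ev_i^*\tau(\psi_i)}{z-\psi_0}\Big)\Big|_x .
$$
Here the mark $0$ lies in the sector $-\nu$, and $|\nu|$ is the order of $\nu$.
The push-forward is taken against the virtual class, with values in the
rigidified inertia stack. Unstable terms are omitted.

Let $L$ be ample. Adding $\epsilon L$ to $\coh x$ adds the constant
$\epsilon L\cdot\beta$ to $A$, and adds $\epsilon Le^{-\coh y}$ to $\coh u$. So
Lemma~\ref{change} and localisation on $\ov X$ give
\begin{equation}\label{extract}
\int_{\ov M_\Lambda}\exp A(\coh x,\coh y,\coh w)=
\frac1{L\cdot\beta}\ \big[Q^\beta s_1\cdots s_m\,z^{-1}\big]\
\sum_x\frac{(Le^{-\coh y})|_x\ J_{x,0}(z)}{\Eu(T_x\ov X)} .
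\end{equation}
The square brackets extract a coefficient of the expansion at $z=\infty$, and
$\Eu$ is the product of the weights. In top degree the result is a number,
independent of the equivariant lifts.

By virtual localisation~\cite{GP}, each coefficient of $J_{x,\nu}$ is a rational
function of $z$. Let $R_{x,\nu}$ be the principal part at $z=0$, and let
$P_{x,\nu}$ be the sum of the principal parts at the other poles. Then
$$
J_{x,\nu}(z)=z\,\delta_{\nu,0}+\tau_{x,\nu}(-z)+R_{x,\nu}(z)+P_{x,\nu}(z),
$$
and the other poles are at non-zero rational characters $z=\varpi$ of $T$. We
now define the data needed to compute $R$ and $P$.
\end{para}

\begin{para}{Vertex classes.}
Let $\nu_0,\dots,\nu_l$ be sectors at $x$ with sum zero, and let $\alpha$ be a
weight of $\XX$ at $x$. Put $a_i=\age_{\nu_i}\alpha$. The weight $\alpha$
defines a line bundle on the twisted curves that are contracted to $x$. Its
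derived push-forward $V_\alpha$ has rank $1-\sum a_i$. Chiodo's
formula~\cite{Chiodo} gives its Chern character on $\ov M_{0,l+1}$: for
$j\ge1$,
\begin{multline*}
(j+1)!\,\ch_jV_\alpha=B_{j+1}(0)\,\kappa_j-\sum_iB_{j+1}(a_i)\,\psi_i^j\\
+\frac12\sum_IB_{j+1}(a_I)\,(\jmath_I)_*
\frac{(\psi')^j-(-\psi'')^j}{\psi'+\psi''}.
\end{multline*}
Here $B_{j+1}$ is the Bernoulli polynomial, and $I$ runs over the sets of marks
with $2\le|I|\le l-1$. The map $\jmath_I$ is the inclusion of the corresponding
boundary divisor, with $\psi'$ on the side of $I$, and $a_I$ is the fractional
part of $-\sum_{i\in I}a_i$. Put
$$
H_x(\nu_0,\dots,\nu_l)=\prod_{\alpha:\ \age_{\nu_0}\alpha=0}\alpha\ \cdot\
\prod_\alpha\ \sum_{j\ge0}c_j(-V_\alpha)\,\alpha^{-\rk V_\alpha-j}.
$$
The weights along the orbit cancel in this product.
\end{para}

\begin{para}{Cells.}\label{cells}
Fix $x$, $\nu$ and a rational character $\varpi\neq0$. Choose a rational
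cocharacter $\lambda$ with $\pair{\varpi,\lambda}=1$, and put
$$
b_i=\frac{\pair{D_i(x),\lambda}-\nu_i}{r_i}\in\Q/\Z .
$$
Let $F$ be the component through $x$ of the fixed locus of
$\exp(2\pi\sqrt{-1}\,\lambda)$ in $\bigcap_{b_i\neq0}D_i$. For a $T$-fixed
point $x'\in F$, define a class $\beta(x')$ and a sector $\nu(x')$ by
$$
L\cdot\beta(x')=\pair{L(x')-L(x),\lambda}\ \text{ for all }L,\qquad
\nu(x')_i=\nu_i+D_i\cdot\beta(x').
$$
Define also
\begin{equation}\label{E}
E_{x'}(z)=\prod_\alpha\
\frac{\prod_{j<\pair{\alpha,\lambda}}(\alpha-jz)}{\prod_{j<0}(\alpha-jz)} .
\end{equation}
Here $\alpha$ runs over the weights of $\XX$ at $x'$, and $j$ over the rational
numbers congruent to $\age_{\nu(x')}\alpha$ modulo $1$. All but finitely many
factors cancel.

Let $T'\subset T$ be the subtorus of codimension one killed by $\varpi$. Let
$\Sigma$ be the closure of the set of $T'$-fixed points of $F$ that tend to $x$
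under $\lambda(t)$ as $t\to\infty$. In a spherical variety, the fixed locus of
a subtorus of codimension one has dimension at most two
(Brion~\cite[7.1]{BrionChow}). So $\Sigma$ is a point, or the closure of a
one-dimensional orbit, or a smooth surface. For a fixed point $x'\ne x$ of
$\Sigma$, put
$$
\mu(x')=1\ \text{ if $\Sigma$ is a curve},\qquad
\mu(x')=-\frac{\Eu(T_x\Sigma)}{\Eu(T_{x'}\Sigma)}\in\Q\
\text{ if $\Sigma$ is a surface}.
$$
\end{para}

\begin{lemma}\label{regular}\textsc{Regularity lemma.}
Let $T\times\C^*$ act on $F$, up to a finite cover, so that a weight $\alpha$
of $T$ becomes $\alpha-\pair{\alpha,\lambda}z$. The series
$$
Q^{\beta(x')}\,J_{x',\nu(x')}(z)\big/E_{x'}(z),\qquad x'\in F^T,
$$
are the restrictions of one series of equivariant classes on $F$, whose
denominators are not divisible by $z-\varpi$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda'/N$, with $\lambda'$ a cocharacter and $N\ge2$. Let
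$\YY$ be the quotient of $\XX\times(\A^2\setminus0)$ by $\C^*$, acting through
$\lambda'$ on $\XX$ and with weights $(N,1)$ on $\A^2$. It is a smooth proper
stack, fibred over $\P(N,1)$. Over the affine line it is $\XX\times\A^1$, with
coordinate $t$, and its fibre at infinity is $[\XX/\mu_N]$. A section that is
constant in the chart at infinity reads $t\mapsto\lambda(t)\sigma$ over $\A^1$.

Let $T$ act on $\XX$, and let a new $\C^*$ act on $\A^1$ with weight $z$. The
action on the fibre at infinity is then the one in the statement. In
particular, the one-dimensional subtorus $T_0$ in the direction $(\lambda,1)$
acts trivially on that fibre. The inertia stack of the fibre has a component
$\mathcal F$ with coarse space $F$, on which the base has age $1/N$ and the root
bundles have ages $b_i$.

Consider twisted stable maps of genus zero to $\YY$ that have degree one over
the coarse base, one mark in $\mathcal F$, and any number of further marks. Let
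$M^\circ$ be the open substack on which no component lies in the fibre at
infinity. On $M^\circ$ the further marks map to $\XX\times\A^1$, so we can
insert $\tau(\psi)$ at each of them.

For each class and number of marks, the $T_0$-fixed locus of $M^\circ$ is
proper. Indeed, take a fixed map outside $M^\circ$. It has a node joining the
horizontal component to a curve in the fibre at infinity. The torus $T_0$ moves
the first branch and fixes the second, so the node cannot be smoothed within
the fixed locus. Hence the fixed locus of $M^\circ$ is closed, as well as open,
in that of the whole space.

We may therefore define the push-forward from $M^\circ$ to $\mathcal F$ by
$T_0$-localisation. It is a $T\times\C^*$-equivariant class whose denominators
do not vanish on the Lie algebra of $T_0$. The form $z-\varpi$ does vanish
there, so it divides none of them.

It remains to restrict this class to $x'$, which we do by localisation for
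$T\times\C^*$. A fixed map consists of the constant section through $x'$,
together with a single mark at $t=0$, or a $T$-fixed stable map to $\XX$
attached at $t=0$, or nothing. The contributions are as follows.

A line bundle $L$ has degree $\pair{L(x'),\lambda}$ on the section. So the
class of the section differs from that of the section through $x$ by
$\beta(x')$. The degree of a root bundle is congruent modulo $1$ to the sum of
its ages at $0$ and $\infty$. So the sector at $t=0$ is $\nu(x')$.

In the direction $\alpha$, the local deformations of the section are the
monomials $t^j$ with $j\equiv\age_{\nu(x')}\alpha$, of weight $\alpha-jz$. Such
a monomial is regular at $0$ if $j\ge0$, and at $\infty$ if
$j\le\pair{\alpha,\lambda}$. The values $j=\pair{\alpha,\lambda}$ give the
tangent weights of $\mathcal F$, which cancel when the push-forward is
restricted to $x'$. What remains of the vertical deformations and obstructions
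contributes $1/E_{x'}$. Once the evaluation at infinity is fixed, the
automorphisms of the section form a cyclic group whose order depends only on
$\mathcal F$. This gives a constant independent of $x'$.

If there is a special point at $t=0$, moving it along the base contributes
$1/z$. A single mark has $\psi=-z$. A node has index $|\nu(x')|$, and smoothing
it contributes $|\nu(x')|/(z-\psi_0)$. The three possibilities at $t=0$
therefore add up to $J_{x',\nu(x')}(z)/z$. So the restriction to $x'$ is the
series in the statement, multiplied by a constant, a fixed power of $Q$, and
$1/z$.
\end{proof}

\begin{theorem}\label{rec}
The principal parts of the $J$-function satisfy
\begin{equation}\label{R1}
\Prin_{z=\varpi}J_{x,\nu}(z)=\Prin_{z=\varpi}
\sum_{x'\in\Sigma^T,\ x'\ne x}\mu(x')\,Q^{\beta(x')}\,
\frac{E_x(z)}{E_{x'}(z)}\,J_{x',\nu(x')}(z)
\end{equation}
for each $\varpi\ne0$, and
\begin{equation}\label{R2}
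R_{x,\nu}(z)=\sum_{l\ge2}\frac1{l!}\sum_{\nu_1+\dots+\nu_l=\nu}
\int_{\ov M_{0,l+1}}\frac{H_x(-\nu,\nu_1,\dots,\nu_l)}{z-\psi_0}
\prod_{i=1}^l\big(\tau_{x,\nu_i}(\psi_i)+P_{x,\nu_i}(-\psi_i)\big).
\end{equation}
These equations determine each coefficient of each $J_{x,\nu}$ in finitely many
steps. By (\ref{extract}) they determine all the integrals in
Theorems~\ref{enum} and~\ref{quad}.
\end{theorem}

\begin{proof}
Integrate the class of Lemma~\ref{regular} over $\Sigma$. Let $\epsilon_{x'}$
be the equivariant multiplicity of $\Sigma$ at $x'$. By localisation,
\begin{equation}\label{sum}
\sum_{x'\in\Sigma^T}\epsilon_{x'}\,Q^{\beta(x')}J_{x',\nu(x')}/E_{x'}
\end{equation}
is regular along $z=\varpi$. We have $\epsilon_{x'}/\epsilon_x=-\mu(x')$; for a
curve this is because the two multiplicities add up to zero.

The variety $\Sigma$ is smooth at $x$. Its tangent directions there correspond
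to the weights $\alpha=j\varpi$ of $\XX$ with $j<0$ and
$j\equiv\age_\nu\alpha$. So $\epsilon_x$ is a non-zero constant times
$(z-\varpi)^{-\dim\Sigma}$. A factor $\alpha-jz$ in (\ref{E}) vanishes along
$z=\varpi$ only if $\alpha=j\varpi$, and then $j=\pair{\alpha,\lambda}$. No
such factor occurs in the numerator. Those in the denominator of $E_x$ come
from exactly the weights just listed. Hence $E_x/\epsilon_x$ is a unit along
$z=\varpi$. Multiplying (\ref{sum}) by this unit gives (\ref{R1}).

Equation (\ref{R2}) follows from the argument of Givental~\cite{Givental},
see also \cite{CCIT}, which needs only that the fixed points are isolated.
Consider a component of the $T$-fixed locus contributing to $J_{x,\nu}$. If the
mark $0$ lies on a non-contracted component of the curve, then $\psi_0$ has
non-zero weight, and the contribution belongs to $P_{x,\nu}$. Otherwise
$\psi_0$ is nilpotent, and the contribution belongs to $R_{x,\nu}$.

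In the second case, cut out the maximal connected contracted subcurve through
the mark $0$. Each of its other special points is a mark or a node. A mark in
the sector $\nu_i$ contributes $\tau_{x,\nu_i}(\psi_i)$. Beyond a node lies an
arbitrary fixed map of the first kind. Smoothing the node contributes
$|\nu_i|/(-\psi_i-\psi)$, where $\psi$ is the class on the far side. Summing
over these maps gives $P_{x,\nu_i}(-\psi_i)$. The subcurve itself, together
with the restriction to $x$, contributes $H_x$. Finally, let $\Gamma$ be the
stabiliser of $x$ in $\XX$. The stack of contracted maps has degree
$1/|\Gamma|$ over $\ov M_{0,l+1}$, and restriction to the point $x$ of the
rigidified sector multiplies by $|\Gamma|/|\nu|$. These cancel the factor
$|\nu|$ in the definition of $J$, and (\ref{R2}) follows.

For the last assertion, give $Q^\beta$ the degree $L\cdot\beta$ and each other
formal variable the degree one. The cocharacter $\lambda$ acts integrally on
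$\Sigma$, and each $x'\neq x$ is joined to $x$ by a chain of its orbits. So
$\beta(x')$ is a non-zero effective class, and (\ref{R1}) expresses a
coefficient of $P$ through coefficients of lower degree. Only finitely many
$\varpi$ occur in a given degree, since $\varpi$ is proportional to a weight at
$x$ and the positive integer $L\cdot\beta(x')$ is inversely proportional to it.
Each term of (\ref{R2}) has at least two factors of positive degree, so it too
involves only coefficients of lower degree.
\end{proof}

\begin{remark}
No explicit bound for the $r_i$ is needed. The sector of a coefficient is
determined by its monomial: it is the sum of the $\gamma_j$ that occur, minus
the vector $(D_i\cdot\beta)_i$. For large $r_i$, each age is therefore $a/r_i$
or $1+a/r_i$ with $a$ a fixed integer. So the recursion can be run with the
$r_i$ as indeterminates, and they drop out of (\ref{extract}).
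\end{remark}

\begin{example}
Let $X$ be the space of smooth quadrics in $\P^1$, so that $\ov X=\P^2$ and $D$
is a conic. There is one fixed point $x_0$ in $X$, with weights $\pm a$, and
there are two on $D$. Take $\tau=s\,1_2$, $x=x_0$, $\nu=0$ and $\varpi=-a$.
Then $\Sigma$ is a tangent line of $D$. At its other fixed point $x'$ we have
$\nu(x')=2$, and $E_x/E_{x'}=1/(z+a)$. Together with the pole at $\varpi=a$,
this gives
$$
J_{x_0,0}=z+Qs\Big(\frac1{z+a}+\frac1{z-a}\Big)+\cdots .
$$
The coefficient of $Qs/z$ counts the two tangents to the conic from a point.

To see a surface, take $r=1$, $\tau=0$, the point $x$ with weights $a$ and
$2a$, and $\varpi=-a$. Then $\Sigma=\P^2$, and $\mu$ takes the values $2$ and
$-1$. Here $E_x=1/\big((a+z)(2a+z)(2a+2z)\big)$ has a double pole. Using the
known $J$-function of $\P^2$, equation (\ref{R1}) in degree two says that
$$
\frac1{2z^2(a+2z)}\qquad\text{and}\qquad
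\frac{2}{az(a-z)}+\frac1{2a^2(2a+z)}
$$
agree to first order at $z=-a$. Both equal
$-\frac1{2a^3}-\frac{2}{a^4}(z+a)+\cdots$.
\end{example}

\begin{cor}\label{final}
Equations (\ref{extract}), (\ref{R1}) and (\ref{R2}) determine all
characteristic numbers of the quadric bundles of \ref{cases}. In particular:
\begin{itemize}
\item[(i)] Let $3\le n\le7$. The number of del Pezzo surfaces of degree $n$ in
$\P^n$ touching $n^2+10$ general linear spaces of codimensions
$c_i\in\{1,2,3\}$ is
$$
\frac1{p_n\,(8-n)!}\int_{\ov M_{\Lambda(n-2,\,8-n)}}\prod_iA_{c_i},
$$
where $k=3$ and $(p_3,\dots,p_7)=(27,10,5,3,2)$.
\item[(ii)] Let $n\ge2$. The number of smooth intersections of two quadrics in
$\P^n$ touching $n^2+3n-2$ general linear spaces of codimensions $c_i\le n-1$
is
$$
\frac1{(n+1)!}\int_{\ov M_{\Lambda(0,\,n+1)}}\prod_iA_{c_i},
$$
where $k=n+1$.
\end{itemize}
\end{cor}

\begin{proof}
The first assertion combines Theorems~\ref{quad} and~\ref{rec}.

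A del Pezzo surface of degree $n$ has $p_n$ pencils of conics, each with $8-n$
singular fibres. For such a pencil, $\EE^*$ is the direct image of the
anticanonical bundle. It has rank $3$ and $n+1$ sections, so it has degree
$n-2$. Being an anticanonically embedded smooth surface is an open condition on
conic bundles. By Lemma~\ref{irr} it holds for the general bundle of type
$(n-2,8-n)$. So case (a) applies, and each surface is counted $p_n$ times.

An intersection of two quadrics determines its pencil, and the pencils form a
Grassmannian of dimension $n^2+3n-2$. So (ii) is case (b).
\end{proof}

\end{document}
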